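\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={(\roman*)},font=\upshape}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\psl}{L}
\DeclareMathOperator{\sym}{S}
\DeclareMathOperator{\alt}{A}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inndiag}{Inndiag}
\DeclareMathOperator{\mat}{M}
\newcommand{\FF}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

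\begin{document}

\title[Minimal generating sets of special linear groups]{The largest minimal generating sets\\ of the finite special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(G)$ be the largest size of a minimal generating set for a finite group $G$. We determine $m(\psl_n(q))$ exactly, for every prime power $q=p^f$ and every $n$ greater than an absolute constant. It equals $2n-1$ if $q=p$ and $p-1$ does not divide $n$, and $2n-2+\omega(f)$ otherwise, where $\omega(f)$ is the number of primes dividing $f$. The proof rests on a structure theorem for the irredundant generating sets of maximum size of a full matrix algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and write $m(G)$ for the largest size of a \emph{minimal} generating set for $G$, that is, of a generating set from which no element can be omitted. By Tarski's Irredundant Basis Theorem, the sizes of the minimal generating sets for $G$ form an interval. For a non-abelian simple group this interval starts at $2$, so only $m(G)$ has to be found. Freedman, Lucchini, Nemmi and Roney-Dougal \cite{flnr} draw attention to this open problem in their study of the pairs of elements that lie in a minimal generating set.

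Exact answers are known for very few families. Whiston \cite{whiston} proved that $m(\sym_n)=n-1$ and $m(\alt_n)=n-2$, and Cameron and Cara \cite{cc} described the sets that attain the bound in $\sym_n$. Let $\omega(f)$ be the number of distinct prime divisors of $f$. Whiston and Saxl \cite{ws} showed that $m(\psl_2(p^f))=\omega(f)+2$ when $\omega(f)\ge4$, Jambor \cite{jambor} determined $m(\psl_2(p))$, and Keen \cite{keen} studied the classical groups of dimension three. For a simple group $G$ of Lie type of arbitrary rank $r$ over $\FF_{p^f}$, Harper \cite{harper} proved that $m(G)\le10^5(r+\omega(f))^{10}$. His construction in \cite[Prop.~3.2]{harper} gives $m(\psl_n(p^f))\ge 2n-2+\omega(f)$. Upper bounds of this kind have since been applied to Lie groups and algebraic groups by Cohen and Vigdorovich \cite{cv}.

Our main result is the analogue of Whiston's theorem for the linear groups.

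\begin{mainthm}\label{thm:main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all prime powers $q=p^f$,
\[
m(\psl_n(q))=\begin{cases}
2n-1, & \text{if } f=1 \text{ and } p-1\nmid n,\\
2n-2+\omega(f), & \text{otherwise.}
\end{cases}
\]
\end{mainthm}

The same formula holds for $\SL_n(q)$, whose centre is its Frattini subgroup. The lower bound is valid for all $n\ge3$. We have not computed $n_0$, and some restriction on $n$ is needed, since $m(\psl_2(7))=4$. For the other classical groups we obtain a linear upper bound along the way (Corollary~\ref{cor:linear}), but not the exact value.

Theorem~\ref{thm:main} is deduced from two further results. The first describes all minimal generating sets whose size is anywhere near the maximum. Its proof uses the classification of finite simple groups. Algebras and subalgebras are always unital, and a generating set for an algebra is \emph{irredundant} if no proper subset generates it.

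\begin{mainthm}\label{thm:structure}
Let $n\ge n_0$, let $q=p^f$, and let $X$ be a minimal generating set for $\psl_n(q)$ with $|X|\ge 9n/5+\omega(f)$. Then $X$ has a subset $Y$ such that:
\begin{enumerate}
\item $Y$ lifts to an irredundant generating set for the algebra $\mat_n(\FF_q)$; and
\item there are distinct primes $r_x$ dividing $f$, for $x\in X\setminus Y$, such that $X\setminus\{x\}$ lies in a $\PGL_n(\overline{\FF}_p)$-conjugate of $\PGL_n(q^{1/r_x})$.
\end{enumerate}
\end{mainthm}

Following work of Laffey \cite{laffey}, Blumenthal and First \cite{bf} proved that the largest irredundant generating sets for an algebra of $n\times n$ matrices, with $n\ge2$, have size $2n-1$. They also classified these sets for $n=3$ over an algebraically closed field. Together with Theorem~\ref{thm:structure}, their bound leaves two possible values for $m(\psl_n(q))$. We decide between them using the next result, which holds in every dimension and does not need the classification.

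\begin{mainthm}\label{thm:algebra}
Let $K$ be an algebraically closed field, let $n\ge2$, and let $Y$ be an irredundant generating set for $\mat_n(K)$ of size $2n-1$. Then the following statements hold.
\begin{enumerate}
\item For each non-scalar $z\in\mat_n(K)$, there exists $y\in Y$ such that $(Y\setminus\{y\})\cup\{z\}$ generates $\mat_n(K)$.
\item At least two elements of $Y$ are diagonalisable with eigenspaces of dimensions $1$ and $n-1$.
\end{enumerate}
\end{mainthm}

Part (i) is what prevents a set of size $2n-1$ from being extended by generators of subfields, and Part (ii) is the source of the condition on $p-1$.

We prove Theorem~\ref{thm:algebra} in Section~\ref{sec:algebra}. In Section~\ref{sec:subalg}, we show that few elements of a minimal generating set can be needed to destroy systems of imprimitivity and tensor decompositions. Theorems~\ref{thm:structure} and~\ref{thm:main} are then proved in Section~\ref{sec:classical}. Throughout, linear maps act on the left, logarithms are to base $2$, and implied constants are absolute.

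\section{Irredundant sets of matrices}\label{sec:algebra}

The goal of this section is Theorem~\ref{thm:algebra}. We first prove the bound of Blumenthal and First in a relative form, by an argument that gives information in the case of equality. We then analyse that case by induction on the dimension.

Let $K$ be an algebraically closed field and let $V:=K^n$. By Burnside's Theorem, a subset of $\End(V)$ generates $\End(V)$ if and only if it is irreducible.

\subsection{Preliminary results}

For $B\subseteq\End(V)$ and a $B$-invariant subquotient $U$ of $V$, let $\ell_B(U)$ be the composition length of $U$ under $B$, and let $\ell(B):=\ell_B(V)$. A finite set $Y$ is \emph{irredundant over $B$} if $B\cup Y$ is irreducible and, for each $y\in Y$, some non-zero proper subspace is invariant under $B\cup(Y\setminus\{y\})$. Such a subspace is a \emph{witness} for $y$, and it is necessarily moved by $y$. In this situation, $Y\setminus I$ is irredundant over $B\cup I$ for each $I\subseteq Y$.

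These notions are unchanged if we replace an element $y$ by $cy+c'$, with $c\in K^\times$ and $c'\in K$. They are also preserved on passing to the dual space $V^*$, so each statement below has a dual.

\begin{lemma}\label{lem:chain}
Let $Y$ be irredundant over $B$, let $\emptyset\ne J\subseteq Y$, and let $U_y$ be a witness for each $y\in J$.
\begin{enumerate}
\item If $U:=\bigcap_{y\in J}U_y\ne0$, then $|J|\le\ell_B(V/U)$. Suppose in addition that $|J|=\dim V/U$. Then there exists $a\in J$ such that $U_a$ is a hyperplane and lies in each $(J\setminus\{a\})$-invariant subspace containing $U$. Hence $V$ is the only $J$-invariant subspace containing $U$.
\item If $U:=\sum_{y\in J}U_y\ne V$, then $|J|\le\ell_B(U)$. If in addition $|J|=\dim U$, then $U$ contains no non-zero $J$-invariant subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, it suffices to prove (i). For $\emptyset\ne J'\subseteq J$, the subspace $\bigcap_{y\in J'}U_y$ is non-zero, proper and invariant under $B\cup(Y\setminus J')$, so it is moved by an element of $J'$. We may therefore order $J$ as $y_1,\dots,y_t$ so that $y_i$ moves $W_{i-1}$, where $W_i:=\bigcap_{j>i}U_{y_j}$ and $W_t:=V$. Since $y_i$ preserves $W_i$, we obtain a chain $U=W_0<\dots<W_t=V$ of $B$-invariant subspaces. If $t=\dim V/U$, then $W_i=W_{i-1}+y_iW_{i-1}$ for each $i$, and we take $a:=y_t$.
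\end{proof}

\begin{lemma}\label{lem:multone}
Let $Y$ be irredundant over $B$, and suppose that some composition factor $Z$ of $V$ under $B$ has multiplicity one. Choose a witness for each element of $Y$. Then at most $\ell(B)-1$ of these witnesses have $Z$ as a composition factor, and at most $\ell(B)-1$ do not.
\end{lemma}

\begin{proof}
The intersection of the witnesses of the first kind has $Z$ as a composition factor, while the sum of those of the second kind does not. Now apply Lemma~\ref{lem:chain}.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $I$ be minimal subject to $\ell(B\cup I)<\ell(B)$, and let $Z$ be a composition factor of $V$ under $B\cup I$ with $d:=\ell_B(Z)\ge2$. Then $|I|\le d+1$.
\end{lemma}

\begin{proof}
For each $y\in I$, the minimality of $I$ shows that $Z$ has length $d$ under $B\cup(I\setminus\{y\})$. So $I$ is irredundant over $B$ on $Z$, and we may choose witnesses $U_y\le Z$ that are irreducible under $B$. By Lemma~\ref{lem:chain}(ii), $Z$ is the direct sum of any $d$ of them.

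Suppose that $U_1,\dots,U_{d+2}$ are the witnesses of distinct elements $y_1,\dots,y_{d+2}$. Then $U_{d+1}$ projects isomorphically onto each summand of $Z=U_1\oplus\dots\oplus U_d$. We may thus identify the $B$-module $Z$ with $U_1\otimes K^d$, in such a way that $U_i=U_1\otimes e_i$ for $i\le d$ and $U_{d+1}=U_1\otimes(e_1+\dots+e_d)$. As $y_{d+2}$ preserves these subspaces, it has the form $s\otimes1$. However, $U_{d+2}=U_1\otimes v$ for some $v$, by Schur's Lemma, so $y_{d+2}$ preserves its own witness. This is a contradiction.
\end{proof}

A \emph{correlation} of $V$ is an inclusion-reversing permutation $\delta$ of its subspaces. A set of linear maps \emph{admits} $\delta$ if each of its elements preserves a subspace $U$ exactly when it preserves $\delta U$.

\begin{prop}\label{prop:bound}
Let $Y$ be irredundant over $B$. Then $|Y|\le2\ell(B)-1$. If $B\cup Y$ admits a correlation, then $|Y|\le3\ell(B)/2$.
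\end{prop}

\begin{proof}
We use induction on $\ell:=\ell(B)$. If $\ell=1$, then $Y=\emptyset$. Otherwise, let $I\subseteq Y$ be minimal subject to $\ell':=\ell(B\cup I)<\ell$. Choose $Z$ as in Lemma~\ref{lem:drop}, with $d$ as small as possible.

\smallskip
\noindent\textbf{Case (a)}: $Z$ is the only factor in a composition series for $B\cup I$ that is reducible under $B$. Then $Z$ has multiplicity one and $\ell'=\ell-d+1$. By Lemmas~\ref{lem:multone} and~\ref{lem:drop},
\[|Y|\le(d+1)+2(\ell-d)\le2\ell-1.\]
Suppose that $B\cup Y$ admits $\delta$. A $(B\cup I)$-invariant subspace $U$ has $Z$ as a factor if and only if $\ell_B(U)>\ell_{B\cup I}(U)$, and both lengths of $\delta U$ agree with those of $V/U$. So exactly one of $U$ and $\delta U$ has $Z$ as a factor. Each element of $Y\setminus I$ therefore has a witness without the factor $Z$, and $|Y|\le(d+1)+(\ell-d)\le3\ell/2$.

\smallskip
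\noindent\textbf{Case (b)}: there are at least two such factors. Then $\ell'\le\ell-2(d-1)$. By induction, $|Y|\le d+2\ell'\le2\ell-2$, and if there is a correlation, then $|Y|\le d+1+3\ell'/2\le3\ell/2$.
\end{proof}

\subsection{Extremal sets}

We call $Y$ \emph{extremal} if $n\ge2$, $|Y|=2n-1$, and $Y$ is irredundant over $\emptyset$. For $n\ge3$, a \emph{leaf} of $Y$ is a quadruple $(a,b;W,L)$ such that $V=W\oplus L$, the hyperplane $W$ is a witness for $a\in Y$, the one-space $L$ is a witness for $b\in Y$, and $Y\setminus\{a,b\}$ is extremal on $W$. Here $W$ and $L$ are the only non-zero proper subspaces invariant under $Y\setminus\{a,b\}$, so they are the unique witnesses for $a$ and $b$.

\begin{lemma}\label{lem:leaf}
Let $Y$ be extremal, with $n\ge3$.
\begin{enumerate}
\item If $b\in Y$ has a one-dimensional witness $L$, and $Y\setminus\{b\}$ is irreducible on $V/L$, then $Y$ has a leaf of the form $(a,b;W,L)$.
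\item The set $Y$ has a leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $Y'\subseteq Y\setminus\{b\}$ be minimal subject to being irreducible on $V/L$. Then $|Y'|\le2n-3$ by Proposition~\ref{prop:bound}, and $|Y\setminus Y'|\le2$ by Lemma~\ref{lem:multone}. Hence $Y'=Y\setminus\{a,b\}$ for some $a$. A witness $W$ for $a$ is $Y'$-invariant and different from $L$, so it is a complement to $L$.

For (ii), Case (a) of the proof of Proposition~\ref{prop:bound} must occur, with $B=\emptyset$, $d=2$ and $|I|=3$. Choose witnesses for the elements of $Y\setminus I$. Let $J^+$ consist of those elements whose witness has the factor $Z$, and let $J^-$ consist of the others. Then $|J^+|=|J^-|=n-2$ by Lemma~\ref{lem:multone}. By Lemma~\ref{lem:chain}, the intersection $W_0$ of the witnesses for $J^+$ is isomorphic to $Z$, and the sum $C$ of the witnesses for $J^-$ has dimension $n-2$.

Let $a\in J^+$ be as in Lemma~\ref{lem:chain}(i), and let $U\ne0$ be invariant under $Y\setminus\{a\}$. By Lemma~\ref{lem:chain}(ii), $U\not\le C$. So $U$ has the factor $Z$, whence $U\ge W_0$ and $U\ge U_a$. Thus $Y\setminus\{a\}$ is irreducible on the hyperplane $U_a$, and the dual of (i) applies.
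\end{proof}

For non-zero $v\in V$ and $\phi\in V^*$, we write $v\otimes\phi$ for the map $x\mapsto\phi(x)v$. It preserves a subspace $U$ if and only if $v\in U$ or $U\le\ker\phi$.

\begin{prop}\label{prop:rigid}
Let $Y$ be extremal. If $z\in\End(V)$ preserves a witness for each element of $Y$, then $z$ is scalar.
\end{prop}

\begin{proof}
If $n=2$, then $z$ preserves three distinct one-spaces. Let $n\ge3$, and let $(a,b;W,L)$ be a leaf, so that $z$ preserves $W$ and $L$. Let $U$ be the given witness for some $y\in Y\setminus\{a,b\}$. Since $U\notin\{W,L\}$, at least one of $U\cap W$ and $(U+L)\cap W$ is a non-zero proper subspace of $W$, and so is a $z$-invariant witness for $y$ on $W$. By induction, $z$ is scalar on $W$.

If $z$ is not scalar, then $z=c+v\otimes\phi$, so each of the given witnesses contains $v$ or lies in $\ker\phi$. Lemma~\ref{lem:chain} now gives $|Y|\le2n-2$, a contradiction.
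\end{proof}

\begin{cor}\label{cor:relation}
Let $a$ and $b$ be distinct elements of an extremal set, with witnesses $\ker\lambda$ and $\gen{e}$ respectively, where $\lambda\in V^*$ and $e\in V$. Write $ae=\alpha e$ and $\lambda b=\beta\lambda$. Then $(b-\beta)(a-\alpha)=0$.
\end{cor}

\begin{proof}
This product kills $e$, has image in $\ker\lambda$, and preserves the witnesses for all other elements. It is therefore a singular scalar.
\end{proof}

\begin{lemma}\label{lem:norton}
Let $Y$ be extremal, and suppose that $s=c+v\otimes\phi$ lies in $Y$, with $c\in K$. Then $\phi(v)\ne0$, and $Y\setminus\{s\}$ is the disjoint union of sets $J^+$ and $J^-$ such that:
\begin{enumerate}
\item $J^+$ preserves $\ker\phi$, but no proper subspace containing $v$; and
\item $J^-$ preserves $\gen{v}$, but no non-zero subspace of $\ker\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue as in Norton's irreducibility criterion (see \cite{hr}). Choose witnesses $U_y$ for $y\ne s$, and let $J^+:=\{y\mid v\in U_y\}$ and $J^-:=\{y\mid U_y\le\ker\phi\}$. These sets cover $Y\setminus\{s\}$, and each has size at most $n-1$ by Lemma~\ref{lem:chain}. So they are disjoint and have size $n-1$. The same lemma shows that $\bigcap_{y\in J^+}U_y=\gen{v}$ and $\sum_{y\in J^-}U_y=\ker\phi$, and gives (i) and (ii). Finally, (ii) implies that $\phi(v)\ne0$.
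\end{proof}

Two elements of $Y$ are \emph{twins} if, after subtracting a suitable scalar from each, they have rank one and have either the same kernel or the same image.

\begin{prop}\label{prop:twins}
Every extremal set contains twins.
\end{prop}

\begin{proof}
If $n=2$, then any two elements of $Y$ have a common eigenvector, and so are twins. We now use induction, and assume for a contradiction that $n\ge3$ and $Y$ has no twins.

Let $(a,b;W,L)$ be any leaf, and let $Y':=Y\setminus\{a,b\}$. We claim that
\begin{quote}
$(*)$\quad there exists $y_H\in Y'$ all of whose witnesses are hyperplanes not containing $L$.
\end{quote}
Otherwise, each $y\in Y'$ has a witness $U$ with $U+L\ne V$, and $(U+L)/L$ is an $a$-invariant witness for $y$ on $V/L$. By Proposition~\ref{prop:rigid}, $a$ is scalar on $V/L$, so $a=c+e\otimes\phi$ with $L=\gen{e}$. By Lemma~\ref{lem:norton}, $\phi(e)\ne0$. In the notation of Corollary~\ref{cor:relation}, the image of $a-\alpha$ is then $\ker\phi$, and so $b-\beta$ has kernel $\ker\phi$. Thus $a$ and $b$ are twins, and this contradiction proves $(*)$.

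Dually, there exists $y_P\in Y'$ all of whose witnesses are one-spaces not contained in $W$. Two of these would span a further witness, so $y_P$ has a unique witness $\gen{u}$, and $Y\setminus\{y_P\}$ is irreducible on $V/\gen{u}$. Similarly, $y_H$ has a unique witness $\ker\psi$.

Write $u=w+e$, with $w\in W$ and $e\in L$ both non-zero, and let $\psi_W\ne0$ be the restriction of $\psi$ to $W$. For $y\in Y'$, let $\chi(y)$ be the eigenvalue of $y$ on $L$. Then
\[
yw=\chi(y)w\ \text{ for } y\ne y_P,\qquad \psi_Wy=\chi(y)\psi_W\ \text{ for } y\ne y_H.
\]
Since $Y'$ is irreducible on $W$, the element $y_P$ moves $\gen{w}$ and $y_H$ moves $\ker\psi_W$.

By induction, some $y_1,y_2\in Y'$ are twins on $W$. By duality and Lemma~\ref{lem:norton}, we may assume that $y_i$ acts on $W$ as $v_i\otimes\phi$, where $\phi(v_1)=\phi(v_2)=1$ and $v_1,v_2$ are linearly independent. As they are not twins on $V$, at least one $\chi(y_i)$ is non-zero. For any such $i$, we observe the following.
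\begin{itemize}
\item If $y_i\ne y_P$, then $\gen{w}=\gen{v_i}$ and $\chi(y_i)=1$. The other twin moves $\gen{v_i}$, so it is $y_P$.
\item If $y_i\ne y_H$, then $\gen{\psi_W}=\gen{\phi}$. Both twins preserve $\ker\phi$, so neither is $y_H$, and $\chi(y_1)=\chi(y_2)=1$.
\end{itemize}
Note also that $y_P\ne y_H$. After renumbering and scaling, we therefore have $y_P=y_2$, $w=v_1$ and $\chi(y_1)=1$, and one of the following two cases occurs.

\smallskip
\noindent\textbf{Case (a)}: $y_H=y_1$ and $\chi(y_2)=0$. Let $\lambda\in V^*$ have kernel $W$, with $\lambda(e)=1$, and extend $\phi$ to $V$ by $\phi(e)=0$. Then
\[u=v_1+e,\qquad y_1=v_1\otimes\phi+e\otimes\lambda,\qquad y_2=v_2\otimes\phi.\]
Subtracting scalars, we may assume that $ae=0$ and $\lambda b=0$, so that $ba=0$ by Corollary~\ref{cor:relation}. Since $\lambda(u)$ and $\psi(e)$ are non-zero, comparing eigenvalues gives $bu=0$ and $\psi a=0$.

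Suppose that $\psi(u)\ne0$. Comparing eigenvalues again, we get $au=0$ and $\psi b=0$. Corollary~\ref{cor:relation}, applied to $(y_1,b)$ and to $(a,y_2)$, gives $b(y_1-1)=0$ and $y_2a=0$. Hence $b=by_1=be\otimes(\lambda-\phi)$ and $\phi a=0$, so $0=ba=be\otimes\lambda a$. This is impossible, since $b$ moves $L$ and $a$ moves $W$. Thus $\psi(u)=0$.

By Lemma~\ref{lem:leaf}(i), there is a leaf $(a',y_2;W',\gen{u})$. Applying $(*)$ to this leaf, we see that two distinct elements of $Y\setminus\{y_2\}$ have a hyperplane witness not containing $u$. Let $y_3\ne a$ be one of them, with witness $\ker\eta$. Then $y_3\ne y_1$, because the only witness for $y_1$ contains $u$. As $y_1u=u$, we obtain $\eta y_1=\eta$, so $\eta\in\gen{\phi,\lambda}$. As $y_2$ preserves $\ker\eta$, it follows that $\eta$ is a multiple of $\phi$ or of $\lambda$. Since $y_3$ preserves $W$, it is a multiple of $\phi$. Now Corollary~\ref{cor:relation} gives $(y_2-1)(y_3-\gamma)=0$ for some $\gamma\in K$, so $y_3-\gamma$ has image $\gen{v_2}$. Hence $y_2$ and $y_3$ are twins, a contradiction.

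\smallskip
\noindent\textbf{Case (b)}: $y_H\notin\{y_1,y_2\}$, $\gen{\psi_W}=\gen{\phi}$ and $\chi(y_2)=1$. Subtracting a scalar, we may assume that $\chi(y_H)=0$. On $W$, the elements $y_H$ and $y_2$ have witnesses $\ker\phi$ and $\gen{v_1}$, so $(y_2-1)y_H=0$ on $W$ by Corollary~\ref{cor:relation}. Thus $y_P=y_2$ and $y_H$ both act on $W$ with image $\gen{v_2}$, while $\chi(y_P)=1$ and $\chi(y_H)=0$. This is the dual of Case (a) for the twins $y_P$ and $y_H$, so we again reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
If (i) fails for $z$, then each element of $Y$ has a $z$-invariant witness, contrary to Proposition~\ref{prop:rigid}. Part (ii) follows from Proposition~\ref{prop:twins} and Lemma~\ref{lem:norton}.
\end{proof}

We record one further consequence for use in Section~\ref{sec:classical}.

\begin{cor}\label{cor:centraliser}
Let $Y\subseteq\GL(V)$ be extremal, with $n\ge3$, and let $y\in Y$. Then the image of $Y\setminus\{y\}$ in $\PGL(V)$ has trivial centraliser.
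\end{cor}

\begin{proof}
Suppose that $g\in\GL(V)$ centralises $Y\setminus\{y\}$ modulo scalars. By Proposition~\ref{prop:twins}, this set contains an element $s$ as in Lemma~\ref{lem:norton}. Since $s$ has a unique repeated eigenvalue, $g$ commutes with $s$, and so preserves $\gen{v}$ and $\ker\phi$. Each $x\in Y\setminus\{y\}$ preserves one of these two subspaces, so the scalar $[g,x]$ is trivial. If $y\notin J^+$, then the eigenspace of $g$ containing $v$ is $J^+$-invariant, and so equals $V$. If $y\notin J^-$, then we argue dually.
\end{proof}

\section{Invariant subalgebras of irreducible groups}\label{sec:subalg}

From now on, $K:=\overline{\FF}_p$ and $n\ge2$, so finite subsets of $\GL(V)$ generate finite groups. We apply Section~\ref{sec:algebra} to subsets of $\PGL(V)$ by choosing lifts. A subset $X$ of a group is \emph{independent} if it is a minimal generating set for $\gen{X}$, and when $X$ is understood, we write $H_x:=\gen{X\setminus\{x\}}$.

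The group $\PGL(V)$ acts on $\End(V)$ by conjugation. We call a subset of $\PGL(V)$ \emph{strongly primitive} if its only invariant subalgebras are $K$ and $\End(V)$. Such a set is irreducible. The purpose of this section is to bound the number of elements $x$ of an independent, strongly primitive set for which $H_x$ is irreducible but not strongly primitive.

\subsection{Preliminary results}

We set $h:=\lceil2\log n\rceil$. The \emph{span} of a subgroup of $\PGL(V)$ is the subalgebra spanned by its preimage in $\GL(V)$.

\begin{lemma}\label{lem:double}
Let $A<A'$ be semisimple subalgebras of $\End(V)$. Suppose that $H\le\PGL(V)$ preserves both, and permutes the simple components of each transitively. Then $\dim A'\ge2\dim A$. If $H$ is irreducible, then these hypotheses hold for all $H$-invariant subalgebras $A<A'$.
\end{lemma}

\begin{proof}
Write $A\cong\mat_a(K)^t$ and $A'\cong\mat_{a'}(K)^{t'}$. Restricting a simple $A'$-module to $A$ shows that $a\mid a'$. So each simple $A$-module occurs in the left module $A'$ with multiplicity divisible by $a$, and by transitivity these multiplicities are equal. Thus $A'$ is a free $A$-module.

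If $H$ is irreducible and $A$ is $H$-invariant, then $\operatorname{rad}(A)V$ is a proper $H$-invariant subspace, so $A$ is semisimple. Each $H$-orbit of homogeneous components of $V$ also spans an invariant subspace, so there is only one orbit.
\end{proof}

\begin{lemma}\label{lem:generate}
Let $X$ be strongly primitive, let $Y\subseteq X$ be irreducible, and let $J\subseteq X\setminus Y$ with $|J|=h$. For each $z\in J$, let $A_z\ne K$ be an $H_z$-invariant subalgebra. Then the $A_z$ generate $\End(V)$.
\end{lemma}

\begin{proof}
For $J'\subseteq J$, the subalgebra generated by the $A_z$ with $z\in J'$ is invariant under $X\setminus J'$. If it is proper and $J'\ne\emptyset$, then some $z\in J'$ moves it, so deleting $z$ from $J'$ makes it smaller. If the lemma fails, we therefore obtain a chain of $\gen{Y}$-invariant subalgebras of length $h+1$. This contradicts Lemma~\ref{lem:double}.
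\end{proof}

The next lemma is standard Clifford theory, of the kind that underlies Aschbacher's Theorem.

\begin{lemma}\label{lem:atoms}
Let $H\le\PGL(V)$ be irreducible. Then the following statements hold.
\begin{enumerate}
\item The centraliser of $H$ in $\PGL(V)$ has order at most $n^2$. It is trivial if $H$ is perfect or strongly primitive.
\item If $H$ is strongly primitive, then each non-trivial subgroup of $\PGL(V)$ normalised by $H$ is irreducible.
\item If $H$ is not strongly primitive, then it preserves a subalgebra $A$ such that either $A\cong K^t$, with $t\ge2$ and $H$ primitive on the $t$ components; or $A\cong\mat_a(K)$, with $2\le a\le\sqrt n$ and the image of $H$ in $\PGL_a(K)$ strongly primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $g$ of the centraliser lifts to an eigenvector for $H$ in $\End(V)$. By Schur's Lemma, $g$ is determined by the corresponding linear character of $H$. Moreover, the span of $\gen{g}$ is commutative and $H$-invariant. This gives (i). For (ii), the span of such a subgroup is $H$-invariant.

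For (iii), let $A\ne K$ be an invariant subalgebra of least dimension. Its centre is invariant, so $A$ is commutative or simple by Lemma~\ref{lem:double}. If $A\cong\mat_a(K)$, then its centraliser $\mat_{n/a}(K)$ is invariant, so $a\le\sqrt n$. The remaining claims follow from the minimality of $A$.
\end{proof}

A subalgebra as in (iii) is a \emph{commutative atom} or a \emph{tensor atom} for $H$, respectively. A commutative atom corresponds to a decomposition $V=V_1\oplus\dots\oplus V_t$, whose summands we call its \emph{blocks}.

\begin{lemma}\label{lem:m}
Let $N$ be a normal subgroup of a finite group $H$. Then $m(H)\le m(H/N)+\log|N|$. If $N=S^t$ is minimal normal, with $S$ non-abelian simple, then $m(H)\le\log|H:N|+m(S)+t$.
\end{lemma}

\begin{proof}
Let $X$ be a minimal generating set for $H$, and choose $X_1\subseteq X$ with $\gen{X_1}N=H$ and $|X_1|\le m(H/N)$. Each further element of $X$ enlarges the intersection with $N$, which proves the first claim.

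For the second, take a transversal for $N$ inside $\gen{X_1}$. Each of the resulting Schreier generators for $N$ lies in $\gen{X_1,x}$ for a single $x\in X$, and at most $m(S)$ of them are needed to generate the projection to the first factor. So after adjoining at most $m(S)$ elements to $X_1$, the intersection with $N$ is subdirect. A chain of subdirect subgroups of $S^t$ has length less than $t$.
\end{proof}

\subsection{Strongly primitive groups}

Here we collect what we need about simple groups. Finitely many small groups are absorbed into the constants without further comment.

\begin{lemma}\label{lem:lie}
Let $S\le\PGL(V)$ be a simple group of Lie type over $\FF_{p^e}$.
\begin{enumerate}
\item If $S$ is irreducible, then $|N_{\PGL(V)}(S):S|=O(n\log n)$.
\item If $S\le\PGL_n(p^{2f})$, then $\omega(e)\le\omega(f)+\log n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normaliser embeds in the stabiliser in $\aut(S)$ of the projective representation on $V$. There are $O(n)$ diagonal automorphisms and at most six graph automorphisms. By Steinberg's Tensor Product Theorem \cite[\S5.4]{kl}, $V$ is a tensor product of $e$ Frobenius twists of restricted modules, at most $\log n$ of which are non-trivial. Field automorphisms shift these twists cyclically, so only $O(\log n)$ of them occur. This proves (i).

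For (ii), we may assume that $e>6$. A primitive prime divisor of $p^e-1$ divides $|S|$, and hence divides $p^{2fj}-1$ for some $j\le n$. So $e\mid2fj$.
\end{proof}

The following is obtained from the proof of \cite[Thm.~2]{harper} by treating the subfield subgroups separately.

\begin{prop}\label{prop:boundedrank}
For each $r$, there is a constant $c_r$ such that $m(S)\le c_r+\omega(f)$ for every simple group $S$ of Lie type of untwisted rank $r$ over $\FF_{p^f}$.
\end{prop}

\begin{proof}
We use induction on $r$. Let $X$ be a minimal generating set for $S$. By \cite[Thm.~2.1, Props.~2.2--2.4]{harper}, for each $x\in X$ one of the following holds.
\begin{enumerate}[label={(\alph*)}]
\item $H_x$ lies in a maximal subgroup whose subgroup chains have length at most $192r$.
\item $S$ is classical, and $H_x$ is an almost simple group in Aschbacher's class $\mathcal S$, of Lie type in characteristic $p$ and of rank less than $r$.
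\item $H_x$ lies in a maximal subgroup $M_x$ from one of at most $100r$ conjugacy classes.
\item $H_x$ lies in a maximal subgroup arising from a Steinberg endomorphism, and so is centralised by a non-trivial $\alpha_x\in\aut(S)$.
\end{enumerate}
If (a) holds for some $x$, then $|X|\le192r+1$. If (b) holds for some $x$, then $|X|\le m(H_x)+1$, and we conclude by induction and Lemmas~\ref{lem:m} and~\ref{lem:lie}.

In (c), no $M_x$ contains the intersection of the others, since this intersection contains $x$. Gill and Liebeck \cite{gl} proved that an irredundant base for a primitive action of $S$ has size at most $174r^8$. So (c) holds for at most $17400r^9$ elements.

Finally, $\inndiag(S)$ has a faithful linear representation of dimension $D$, bounded in terms of $r$. Some $X_1\subseteq X$ with $|X_1|\le D^2$ generates the same matrix algebra as $X$, and so has trivial centraliser in $\inndiag(S)$. Thus $C_{\aut(S)}(X_1)$ embeds in $\aut(S)/\inndiag(S)$, which has a normal cyclic subgroup of order dividing $6f$ and index at most $6$ \cite[Thm.~2.5.12]{gls}. The elements $\alpha_x$ with $x\notin X_1$ lie in this centraliser. They are independent, as $\alpha_x$ is the only one of them that moves $x$. Hence there are at most $\omega(f)+5$ of them.
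\end{proof}

A finite subgroup of $\PGL(V)$ is \emph{natural} if it has a normal subgroup that is a simple classical group in characteristic $p$, with natural module $V$ (after extending scalars).

\begin{lemma}\label{lem:sp}
Let $H\le\PGL(V)$ be finite and strongly primitive. Then either $m(H)\le n+O(\log^2n)$, or $H$ has a simple subnormal subgroup $S$, of Lie type in characteristic $p$, with $m(H)\le m(S)+O(\log^2n)$. In the latter case, $S$ is exceptional, or $S$ is classical of dimension at most $2\sqrt n+O(1)$, or $H$ is natural.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup of $H$, so that $N$ is irreducible. If $N$ is abelian, then $|N|\le|C_H(N)|\le n^2$ by Lemma~\ref{lem:atoms}, so $m(H)\le\log|H|=O(\log^2n)$.

Otherwise, $N=S^t$ and $C_H(N)=1$, and $V$ is a tensor product of $t$ irreducible projective representations of $S$, all of the same dimension $k$. If $S$ is sporadic, or of Lie type in a characteristic other than $p$, then $\log|S|=O(\log^2k)$ by \cite[Thm.~5.3.9]{kl}, so again $\log|H|=O(\log^2n)$.

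In the remaining cases, $\log|H:N|=O(\log^2n)$, by Lemma~\ref{lem:lie}(i) when $S$ is of Lie type. So $m(H)\le m(S)+O(\log^2n)$ by Lemma~\ref{lem:m}. If $S=\alt_j$ with $j\ge9$, then $m(S)=j-2\le k$ by \cite{whiston} and \cite[Prop.~5.3.7]{kl}. If $S$ is classical of sufficiently large dimension $j$, then by \cite[Prop.~5.4.11]{kl} either $k\ge j^2/4$, or $k=j$ and the representation is a twist of the natural one. As $n=k^t$, the result follows.
\end{proof}

Our estimates are recursive, and we express them using the following functions.

\begin{notation}\label{not:kappa}
For a real number $y\ge2$, let $\kappa(y)$ be the least positive integer such that, for all primes $p$:
\begin{enumerate}
\item each finite strongly primitive subset of $\PGL_a(K)$, with $2\le a\le y$, has a strongly primitive subset of size at most $\kappa(y)$; and
\item $m(S)\le\kappa(y)+\omega(f)$ for each simple group $S$ over $\FF_{p^f}$ that is exceptional, or classical of dimension at most $y$.
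\end{enumerate}
This number exists. In (i), at most $a^4$ elements generate the same algebra of operators on $\mat_a(K)$ as the whole set, and for (ii) we use Proposition~\ref{prop:boundedrank}. We set
\[\eps(n):=n^{9/10}\log^2n+\kappa(3\sqrt n)\log n.\]
\end{notation}

We shall see in Corollary~\ref{cor:linear} that $\eps(n)=o(n)$.

\subsection{Imprimitive and tensor decomposable subgroups}

For the rest of this section, $n$ is greater than a suitable absolute constant.

\begin{lemma}\label{lem:cheap}
Let $X\subseteq\PGL(V)$ be finite and irreducible, and let $A$ be an atom for $\gen{X}$. Then $X$ has an irreducible subset $Y$ with $|Y|\le7n/4+O(\eps(n))$. If $A$ is commutative, then we can choose $Y$ so that $\gen{Y}$ and $\gen{X}$ induce the same group on its blocks.
\end{lemma}

\begin{proof}
We lift $X$ to $\GL(V)$, and let $H:=\gen{X}$.

\smallskip
\noindent\textbf{Case (a)}: $A$ has $t$ blocks $V_i$, of dimension $d$. Let $N$ be the kernel of the action of $H$ on the blocks. Independent subsets of $\sym_t$ have size at most $t-1$ \cite{whiston}, so some $X_1\subseteq X$ with $|X_1|<t$ satisfies $\gen{X_1}N=H$. The stabiliser of $V_1$ in $H$ is irreducible on $V_1$, and has Schreier generators each lying in $\gen{X_1,x}$ for a single $x\in X$. By Proposition~\ref{prop:bound}, fewer than $2d$ of them already act irreducibly. So $X_1$ lies in a set $X_2\subseteq X$, with $|X_2|<t+2d$, such that the stabiliser of $V_1$ in $\gen{X_2}$ is irreducible on $V_1$.

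Let $\gen{X_2}\le H_1\le H$. By Clifford's Theorem, the span of $H_1\cap N$ is semisimple, and $\gen{X_2}$ is transitive on its simple components. If $H_1$ is reducible, then some $x\in X$ lies outside the span of $H_1$. As $x\in NH_1$, adjoining $x$ to $H_1$ enlarges the span of $H_1\cap N$. By Lemma~\ref{lem:double}, this can happen at most $h$ times. We obtain $Y$ with $|Y|\le t+2d+h\le n+2+h$.

\smallskip
\noindent\textbf{Case (b)}: $A\cong\mat_a(K)$. Choose $I\subseteq X$, with $|I|\le\kappa(3\sqrt n)$, such that the image $Q$ of $\gen{I}$ in $\PGL_a(K)$ is strongly primitive. By Lemma~\ref{lem:atoms}, $Q$ is non-abelian, and a minimal normal subgroup $N\le Q'$ is irreducible.

We claim that $N$ has a $p'$-element whose eigenspaces on $K^a$ all have dimension at most $3a/4$. If $N$ is abelian, then it is a $p'$-group, and a lift of any non-trivial element is conjugate to a non-trivial scalar multiple of itself. If $N=S^t$, then each element of $S$ is a product of two $p'$-elements by \cite[Thm.~1]{glost}, so $S$ is generated by four $p'$-elements. These have no common eigenvector, and the claim follows.

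Lift this element to a $p'$-element $g\in\gen{I}'$. Then $g=g_1\otimes g_2$ is diagonalisable, its fixed space has dimension at most $3n/4$, and it is trivial on each one-dimensional composition factor for $I$. Hence $\ell(I)\le3n/4+n/8$. By Proposition~\ref{prop:bound}, we can make $I$ irreducible by adjoining at most $7n/4$ elements of $X$.
\end{proof}

We call a commutative atom for $H$ \emph{large} if it has $t>n^{9/10}$ blocks, and $H$ induces $\alt_t$ or $\sym_t$ on them.

\begin{lemma}\label{lem:large}
Let $H\le\PGL(V)$ be finite and irreducible, with a large atom. Then $\End(V)$ has two proper subalgebras such that every atom for every overgroup of $H$ lies in one of them.
\end{lemma}

\begin{proof}
Lift $H$ to a finite subgroup of $\GL(V)$. Let $V_1,\dots,V_t$ be the blocks of the large atom, and let $d<n^{1/10}$ be their dimension. The \emph{support} of $g\in H$ is the set of $i$ such that $g$ does not fix $V_i$ pointwise. Let $H(I)$ be the group of elements with support contained in $I$.

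We first show, by downward induction, that $H(I)$ induces at least $\Alt(I)$ on $I$ whenever $|I|\ge10d+5$. Let $j\notin I$, and let $R$ be the stabiliser of $V_j$ in $H(I\cup\{j\})$. Then $R$ induces at least $\Alt(I)$, and $H(I)$ is the kernel of $R$ on $V_j$. If the claim fails for $I$, then $\Alt(I)$ is a section of a finite subgroup of $\GL_d(K)$. Let $r\in\{3,5\}\setminus\{p\}$. Finite $r$-subgroups of $\GL_d(K)$ are monomial, and hence $2d$-generated, whereas $\Alt(I)$ has $r$-rank greater than $2d$. This proves the claim.

So $H$ contains an element $g$ of $3$-power order that induces a $3$-cycle and has support of size at most $10d+5$. In particular, $g-1$ has rank less than $\sqrt n$. Let $N_i$ be generated by the $H$-conjugates of $g$ whose support omits $i$, and $N_{12}$ by those whose support omits $1$ and $2$. These groups induce the alternating groups on the remaining indices.

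Next we show that the fixed space of $N_1$ is $V_1$. Let $F_i$ be the fixed space of $N_i$ on $\bigoplus_{j\ne i}V_j$, and let $F_{12}$ be that of $N_{12}$ on $\bigoplus_{j\ge3}V_j$. By transitivity, $\dim F_{12}\le d$, and $F_1$ and $F_2$ project injectively into $F_{12}$. Suppose that $F_1\ne0$. Its translates $F_1,\dots,F_t$ span $V$, so $\dim F_1\ge d$, and both projections are bijective. Gluing vectors of $F_1$ and $F_2$ with the same projection, we find a non-zero vector fixed by $M:=\gen{N_1,N_2}$. But $M$ is $2$-transitive on the blocks, and is normalised by the stabiliser of $(V_1,V_2)$. So $1\ne M\trianglelefteq H$, contradicting the irreducibility of $H$.

Our two subalgebras are the centraliser of $g$ and $\bigoplus_i\End(V_i)$. Let $A$ be an atom for an overgroup of $H$, and suppose that $g$ does not centralise $A$. If $A\cong\mat_a(K)$, then $g=g_1\otimes g_2$ with $g_1\in\GL_a(K)$ non-scalar. Putting $g_2$ in triangular form shows that $g-1$ has rank at least $n/a\ge\sqrt n$, which is false. So $A$ is commutative, and $g$ moves one of its blocks $E$.

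The stabiliser of $E$ in $H$ has index at most $n<\binom t2$. By \cite[Thm.~5.2A]{dm}, we may assume that it induces at least $\Alt(\{2,\dots,t\})$. Let $g'$ be a conjugate of $g$ whose support omits $1$. Conjugating $g$ by an element of this stabiliser, we obtain an element $g''$ that moves $E$ and has support disjoint from that of $g'$. For $0\ne v\in E$, the element $g'$ then fixes $g''v-v$, and so permutes $\{E,g''E\}$. Having odd order, it fixes $v$. Thus $N_1$ fixes $E$ pointwise, and $E\le V_1$. As $H$ is transitive on the blocks of $A$, we conclude that $A\le\bigoplus_i\End(V_i)$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $X\subseteq\PGL(V)$ be finite, independent and strongly primitive, and let $Y\subseteq X$ be irreducible. Let $T$ be the set of $z\in X\setminus Y$ such that $H_z$ has a tensor atom $A_z$. Then $|T|=O(\eps(n))$.
\end{lemma}

\begin{proof}
Let $w:=\kappa(3\sqrt n)$ and $k:=\lceil n^{3/5}\rceil$. We may assume that $|T|\ge3h(2w+1)+k$, and we shall deduce that $|X|=O(\eps(n))$.

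For $z\in T$, choose $W_z\subseteq X\setminus\{z\}$, of size at most $w$, that acts strongly primitively on $A_z$. Join each $z$ to the elements of $W_z\cap T$. The resulting graph on $T$ has average degree at most $2w$, so it has a coclique $J$ of size $3h$. Extend $J$ to a set $I_0\subseteq T$ of size $k$ that is disjoint from $W_z$ for all $z\in J$.

For $I\subseteq I_0$, let $G_I$ be the closed subgroup of $\PGL(V)$ that preserves $A_z$ for all $z\in I$, and let $E_I$ be its identity component. Then $X\setminus I\subseteq G_I$, and both groups grow as $I$ shrinks.

We first show that
\begin{quote}
$(\dagger)$\quad if $J_0\subseteq J$ and $|J_0|=2h$, then for some $z_0\in J_0$, the kernel of the action of $G_{J_0}$ on $A_{z_0}$ has order at most $n^h$.
\end{quote}
Let $R_z$ be the kernel of $G:=G_{J_0}$ on $A_z$, for $z\in J_0$. By Lemma~\ref{lem:generate}, any $h$ of these kernels intersect trivially. Among $G$ and the intersections of kernels, let $N$ be a minimal non-trivial group. Then $N\cap R_z=1$ for at least $h$ elements $z$. For each of these, $R_z\le C_G(N)$, and by Lemma~\ref{lem:atoms}(i)--(ii), $C_G(N)$ induces a group of order at most $n$ on $A_z$. So $|C_G(N)|\le n^h$, and $(\dagger)$ follows.

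Next, we show that $G_{I_0}$ is finite. Suppose not, so that $E_I\ne1$ for all $I$. If $E_I$ is reducible, then its span is moved by some $z\in I$, and the span of $E_{I\setminus\{z\}}$ is larger. These spans are $\gen{Y}$-invariant. By Lemma~\ref{lem:double}, after deleting at most $h$ elements from $I_0$, we reach a set $I$ for which $E_I$ is irreducible. Fix $J_0\subseteq I\cap J$ of size $2h$, and let $A_{z_0}\cong\mat_a(K)$ be as in $(\dagger)$.

The irreducible connected group $E_I$ is semisimple, with at most $\log n$ simple factors and trivial centraliser. So $\log|N_{\PGL(V)}(E_I):E_I|=O(\log^2n)$. Each $z\in I$ moves $A_z$, which is preserved by $E_I$ and by $X\setminus\{z\}$. Hence the elements of $I$ that normalise $E_I$ are independent modulo $E_I$, and there are $O(\log^2n)$ of them. Deleting any other element of $I$ increases $\dim E_I$. We can repeat this at least $k/2$ times without deleting an element of $J_0$.

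On the other hand, at each stage $E_I$ maps with finite kernel to a subgroup of $\PGL_a(K)$ normalised by $W_{z_0}$. By Lemma~\ref{lem:atoms}, the product of its simple factors of any one type that occurs has finite centraliser. So all of its simple factors have the same type, of rank less than $a$. There are thus only $O(\sqrt n\log n)$ possibilities for $\dim E_I$, which is fewer than $k/2$. This contradiction shows that $G_{I_0}$ is finite.

Now $G_{I_0}$ is defined inside $\PGL(V)$ by the conditions $gA_z\operatorname{adj}(g)\subseteq A_z$, which are homogeneous equations of degree $n$. By B\'ezout's Theorem, $L:=\gen{X\setminus I_0}$ has order at most $n^{n^2}$. In particular, if $L$ has a section of Lie type over $\FF_{p^e}$, then $e\le n^3$ and $\omega(e)=O(\log n)$. By $(\dagger)$, $L$ maps onto a strongly primitive group of dimension at most $\sqrt n$, with kernel of order at most $n^h$. Lemmas~\ref{lem:m} and~\ref{lem:sp} give
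\[|X|\le k+m(L)\le k+\sqrt n+w+O(\log^2n)=O(\eps(n)).\qedhere\]
\end{proof}

We can now prove the result that this section was aiming for.

\begin{prop}\label{prop:decomp}
Let $X\subseteq\PGL(V)$ be finite, independent and strongly primitive. Let $D$ be the set of $x\in X$ such that $H_x$ is irreducible but not strongly primitive. If $D\ne\emptyset$, then $X$ has an irreducible subset $Y$ with $|Y\cup D|\le7n/4+O(\eps(n))$.
\end{prop}

\begin{proof}
Choose an atom $A_z$ for $H_z$, for each $z\in D$. Pick $x\in D$, with $A_x$ large if possible, and let $Y\subseteq X\setminus\{x\}$ be given by Lemma~\ref{lem:cheap}. If $A_x$ is large, then it is a large atom for $\gen{Y}$, so $|D\setminus Y|<2h$ by Lemmas~\ref{lem:large} and~\ref{lem:generate}.

Assume therefore that no $A_z$ is large. By Lemma~\ref{lem:tensor}, we are done unless there is a set $J\subseteq D\setminus Y$ of size $h$ such that $A_z$ is commutative for all $z\in J$. In this case, Lemma~\ref{lem:generate} shows that $\gen{X\setminus J}$ embeds in the product of the $h$ primitive groups induced by the $H_z$ on the blocks of the $A_z$. A primitive group of degree $t$ that does not contain $\alt_t$ has order less than $50t^{\sqrt t}$ \cite{maroti}. So each factor has order at most $n^{n^{9/10}}$, and $|X|\le h+hn^{9/10}\log n=O(\eps(n))$.
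\end{proof}

\section{Minimal generating sets for classical groups}\label{sec:classical}

In this section, we solve the recursion for $\kappa$, and then prove Theorems~\ref{thm:structure} and~\ref{thm:main}.

Let $\sigma$ be the automorphism of $\PGL_n(K)$ that raises matrix entries to the $p$-th power, and let $\gamma$ be the inverse-transpose map. We set
\[\Gamma:=\PGL_n(K)\rtimes(\gen{\sigma}\times\gen{\gamma}),\]
and write $C(H)$ for the centraliser in $\Gamma$ of $H\subseteq\PGL_n(K)$. The group $\Gamma$ permutes the subspaces of $V$, and the elements outside $\PGL_n(K)\gen{\sigma}$ act as correlations. We regard a simple classical group of dimension $n$ over $\FF_q$ as a subgroup of $\PGL_n(q^2)$.

\subsection{A linear bound}

\begin{prop}\label{prop:classical}
Let $n$ be sufficiently large, let $S$ be a simple classical group of dimension $n$ over $\FF_q$, with $q=p^f$, and let $X$ be a minimal generating set for $S$. Let $Z:=\{x\in X\mid C(H_x)\ne C(S)\}$. Then $|Z\setminus Y|\le\omega(f)+2\log n+2$ for each irreducible $Y\subseteq X$. Moreover, one of the following holds:
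\begin{enumerate}
\item $x\in Z$ whenever $H_x$ is irreducible;
\item $|X|\le7n/4+\omega(f)+O(\eps(n))$; or
\item $S$ is symplectic, $q$ is even, and $|X|\le m(\mathrm{O}^{\pm}_n(q))+O(\log^2n)$ for some choice of sign.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in Z\setminus Y$, choose $c_x\in C(H_x)\setminus C(S)$. Then $c_x\in C(Y)$. Also, $c_x$ does not lie in the group generated by $\sigma^{2f}$ and the other $c_{x'}$, since that group centralises $x$. At most $\omega(2f)+1$ of the $c_x$ are needed to generate their image in $\gen{\sigma,\gamma}/\gen{\sigma^{2f}}$. Each further one enlarges the intersection with $C(Y)\cap\PGL_n(K)$, which has order at most $n^2$ by Lemma~\ref{lem:atoms}(i). This proves the first claim.

The group $S$ has no proper subgroup of index at most $n$, and no non-trivial projective representation over $K$ of dimension at most $\sqrt n$. So it is strongly primitive, by Lemma~\ref{lem:atoms}(iii). If some $H_x$ is strongly primitive but not natural, then Lemmas~\ref{lem:sp} and~\ref{lem:lie}(ii) give $|X|\le m(H_x)+1\le n+\omega(f)+O(\eps(n))$, so (ii) holds. We may therefore assume that each strongly primitive $H_x$ is natural.

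Let $H_x$ be natural, with socle $S_x$ defined over $\FF_{q_x}$. Then $H_x$ lies in the normaliser of $S_x$ in $\PGL_n(K)$, which is the projective similarity group of the corresponding (possibly zero) form. Let $M$ be this group, unless $S_x$ is orthogonal and $p=2$, in which case let $M$ be the symplectic group over $\FF_{q_x}$ that contains it. In each case, $M$ is the centraliser in $\PGL_n(K)$ of a subset of $\Gamma$. If $x\notin Z$, then it follows that $S\le M$. As $S$ is perfect and $S>S_x$, this forces $p=2$, $S_x=\mathrm{O}_n^{\pm}(q)$ and $S=M$. Then (iii) holds, by Lemma~\ref{lem:m}.

So we may assume that $x\in Z$ whenever $H_x$ is strongly primitive. If the set $D$ of Proposition~\ref{prop:decomp} is empty, then (i) holds. Otherwise, let $Y$ be as in that proposition. Then $X=Y\cup D\cup Z$, and (ii) holds.
\end{proof}

\begin{cor}\label{cor:linear}
We have $\kappa(n)=O(n)$, and hence $\eps(n)=o(n)$.
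\end{cor}

\begin{proof}
Let $n$ be large, and let $X\subseteq\PGL_n(K)$ be minimal subject to being strongly primitive. For each irreducible $Y\subseteq X$, we have $X=Y\cup D$ in the notation of Proposition~\ref{prop:decomp}. So $|X|\le2n+O(\eps(n))$, by that result and Proposition~\ref{prop:bound}.

Similarly, Propositions~\ref{prop:classical} and~\ref{prop:bound} give $m(S)\le2n+\omega(f)+O(\eps(n))$ for each classical group $S$ of dimension $n$ over $\FF_{p^f}$, where we treat the orthogonal groups before the symplectic ones. As $\eps$ is increasing, there is a constant $c$ such that
\[\kappa(n)\le3n+c\,\kappa(3\sqrt n)\log n\]
for all large $n$. Choose $n_1$ such that this holds and $3c\sqrt n\log n\le n/2$ for $n\ge n_1$. By induction, $\kappa(n)\le\max\{6,\kappa(n_1)\}\,n$ for all $n$.
\end{proof}

\subsection{The linear groups}

From now on, $S:=\psl_n(q)$, with $q=p^f$ and $n\ge3$. The structure of $\aut(S)$ shows that $C(S)=\gen{\sigma^f}$. We first construct the sets that attain the bounds in Theorem~\ref{thm:main}. The first construction is that of \cite[Prop.~3.2]{harper}.

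\begin{prop}\label{prop:lower}
We have $m(S)\ge2n-2+\omega(f)$. If $f=1$ and $p-1\nmid n$, then $m(S)\ge2n-1$.
\end{prop}

\begin{proof}
Write $f=f_1\cdots f_{\omega(f)}$, with the $f_j$ powers of distinct primes, and let $\lambda_j$ generate the field $\FF_{p^{f_j}}$. Take the elementary matrices $1+E_{i,i+1}$ and $1+E_{i+1,i}$ for $1\le i<n$, together with the matrices $\operatorname{diag}(\lambda_j,\lambda_j^{-1},1,\dots,1)$. The former generate $\SL_n(p)$, and the conjugates of $1+E_{1,3}$ under the group generated by the latter generate a full root subgroup. So this set generates $\SL_n(q)$. Omitting an elementary matrix leaves a reducible set, and omitting a diagonal matrix leaves a set defined over a proper subfield.

Now let $q=p$, with $p-1\nmid n$, and choose $\mu\in\FF_p^\times$ with $\rho:=\mu^{-n}\ne1$. Let $v_0,\dots,v_{n-1}$ be a basis for $\FF_p^n$, with dual basis $v_0^*,\dots,v_{n-1}^*$. For $1\le i<n$, let $\phi_i:=v_0^*+v_i^*$, and define
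\[
s_0:=1+(\rho-1)v_0\otimes v_0^*,\quad s_i:=1+(\rho-1)v_i\otimes\phi_i,\quad t_i:=1+(\rho-1)v_0\otimes\phi_i.
\]
These $2n-1$ matrices have determinant $\mu^{-n}$, so their images lie in $S$.

The elements $s_0^{-1}t_i=1+(1-\rho^{-1})v_0\otimes v_i^*$ generate the group of all transvections with centre $\gen{v_0}$. Conjugating by $s_i$ gives all transvections with centre $\gen{v_0+(\rho-1)v_i}$. These $n$ centres span $\FF_p^n$, so the images of our matrices generate $S$.

Finally, all of the matrices other than $s_0$ fix $v_0-v_1-\dots-v_{n-1}$. For $i\ge1$, all of those other than $s_i$ preserve $\ker v_i^*$, and all of those other than $t_i$ preserve $\gen{v_i}$. So the generating set is minimal.
\end{proof}

\begin{prop}\label{prop:fields}
Let $n$ be sufficiently large, and let $X$ be a minimal generating set for $S$ with $|X|\ge9n/5+\omega(f)$. For each $x\in X$ with $H_x$ irreducible, there exist a prime $r_x$ dividing $f$ and an element $c_x\in C(H_x)\cap\PGL_n(K)\sigma^{f/r_x}$. For each minimal irreducible subset $Y$ of $X$, the primes $r_x$ with $x\in X\setminus Y$ are distinct.
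\end{prop}

\begin{proof}
By Corollary~\ref{cor:linear}, Part (i) of Proposition~\ref{prop:classical} holds. Let $Y$ be a minimal irreducible subset of $X$. Then $X\setminus Y\subseteq Z$, so $|Y|\ge9n/5-2\log n-2$. By Lemma~\ref{lem:cheap}, $Y$ is strongly primitive, and by Proposition~\ref{prop:bound}, it admits no correlation. Using Lemma~\ref{lem:atoms}(i), we see that the projection $\Gamma\to\gen{\sigma,\gamma}$ maps $C(Y)$ injectively into $\gen{\sigma}$.

If $H_x$ is irreducible, then we may take $Y\subseteq X\setminus\{x\}$, so $\gen{\sigma^f}<C(H_x)\le C(Y)$. This gives $r_x$ and $c_x$. Now let $Y$ be arbitrary, and suppose that $r_x=r_{x'}$ for distinct $x,x'\in X\setminus Y$. By injectivity, $c_x=c_{x'}$. This element centralises $X$, contradicting $C(S)=\gen{\sigma^f}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $Y$ be a minimal irreducible subset of $X$. Part (i) is Burnside's Theorem. Part (ii) follows from Proposition~\ref{prop:fields}, since $c_x$ is $\PGL_n(K)$-conjugate to $\sigma^{f/r_x}$ by Lang's Theorem.
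\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and suppose that $X$ is a minimal generating set for $S$ with $|X|\ge2n-1+\omega(f)$. In view of Proposition~\ref{prop:lower}, it suffices to show that $|X|=2n-1$, $f=1$ and $p-1\nmid n$.

Let $Y$ be any minimal irreducible subset of $X$. Then $|Y|\le2n-1$ by Proposition~\ref{prop:bound}, and $|X\setminus Y|\le\omega(f)$ by Proposition~\ref{prop:fields}. Equality must hold in both. So $Y$ is extremal, and $x\mapsto r_x$ is a bijection from $X\setminus Y$ to the set of primes dividing $f$.

Suppose that $f>1$, and let $z\in X\setminus Y$. By Theorem~\ref{thm:algebra}(i), there exists $y\in Y$ such that $Y_1:=(Y\setminus\{y\})\cup\{z\}$ is irreducible. All minimal irreducible subsets of $X$ have size $2n-1$, so $Y_1$ is one of them. Comparing the bijections for $Y$ and $Y_1$, we find that $r_y=r_z$. Hence $c_y^{-1}c_z$ lies in $\PGL_n(K)$. It centralises $Y\setminus\{y\}$, so it is trivial by Corollary~\ref{cor:centraliser}. But then $c_y=c_z$ centralises $X$, a contradiction. Therefore $f=1$ and $X=Y$.

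By Theorem~\ref{thm:algebra}(ii), some element of $X$ has a preimage in $\SL_n(p)$ with distinct eigenvalues $\alpha$ and $\beta$, of multiplicities $n-1$ and $1$. Here $\alpha\in\FF_p^\times$, as it is the only repeated eigenvalue. Since $\alpha^{n-1}\beta=1$, we have $\alpha^n\ne1$, and so $p-1\nmid n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bf}
Y. Blumenthal and U. First.
\newblock Irredundant generating sets for matrix algebras.
\newblock Preprint, 2025, arXiv:2503.19387.

\bibitem{cc}
P. J. Cameron and P. Cara.
\newblock Independent generating sets and geometries for symmetric groups.
\newblock {\em J. Algebra}, 258(2):641--650, 2002.

\bibitem{cv}
T. Cohen and I. Vigdorovich.
\newblock On the maximal size of irredundant generating sets in Lie groups and algebraic groups.
\newblock Preprint, 2026, arXiv:2603.09640.

\bibitem{dm}
J. D. Dixon and B. Mortimer.
\newblock {\em Permutation groups}, volume 163 of {\em Grad. Texts in Math.}
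\newblock Springer-Verlag, New York, 1996.

\bibitem{flnr}
S. D. Freedman, A. Lucchini, D. Nemmi, and C. M. Roney-Dougal.
\newblock Finite groups satisfying the independence property.
\newblock arXiv preprint, 2022.

\bibitem{gl}
N. Gill and M. W. Liebeck.
\newblock Irredundant bases for finite groups of Lie type.
\newblock {\em Pacific J. Math.}, 322:281--300, 2023.

\bibitem{gls}
D. Gorenstein, R. Lyons, and R. Solomon.
\newblock {\em The classification of the finite simple groups, Number 3}.
\newblock Amer. Math. Soc., Providence, RI, 1998.

\bibitem{glost}
R. M. Guralnick, M. W. Liebeck, E. A. O'Brien, A. Shalev, and P. H. Tiep.
\newblock Surjective word maps and Burnside's $p^aq^b$ theorem.
\newblock {\em Invent. Math.}, 213:589--695, 2018.

\bibitem{harper}
S. Harper.
\newblock The maximal size of a minimal generating set.
\newblock {\em Forum Math. Sigma}, 11, 2023. arXiv:2303.09509.

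\bibitem{hr}
D. F. Holt and S. Rees.
\newblock Testing modules for irreducibility.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 57:1--16, 1994.

\bibitem{jambor}
S. Jambor.
\newblock The minimal generating sets of $\mathrm{PSL}(2,p)$ of size four.
\newblock {\em LMS J. Comput. Math.}, 16:419--423, 2013.

\bibitem{keen}
P. J. Keen.
\newblock {\em Independent sets in some classical groups of dimension three}.
\newblock PhD thesis, University of Birmingham, 2011.

\bibitem{kl}
P. Kleidman and M. Liebeck.
\newblock {\em The subgroup structure of the finite classical groups}, volume 129 of {\em London Math. Soc. Lecture Note Ser.}
\newblock CUP, Cambridge, 1990.

\bibitem{laffey}
T. J. Laffey.
\newblock A structure theorem for some matrix algebras.
\newblock {\em Linear Algebra Appl.}, 162--164:205--215, 1992.

\bibitem{maroti}
A. Mar\'oti.
\newblock On the orders of primitive groups.
\newblock {\em J. Algebra}, 258(2):631--640, 2002.

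\bibitem{whiston}
J. Whiston.
\newblock Maximal independent generating sets of the symmetric group.
\newblock {\em J. Algebra}, 232(1):255--268, 2000.

\bibitem{ws}
J. Whiston and J. Saxl.
\newblock On the maximal size of independent generating sets of $\mathrm{PSL}_2(q)$.
\newblock {\em J. Algebra}, 258(2):651--657, 2002.

\end{thebibliography}
\end{document}
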